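\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\pr}{\mathsf P}
\newcommand{\ep}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title{Convergence of randomized urn models without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
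The proportions of an irreducible generalized Friedman urn converge almost surely to a Perron--Frobenius eigenvector when the replacement matrix has finite mean. In this paper the law of the nonnegative replacement matrix is arbitrary. We find the necessary and sufficient condition for the proportions to converge almost surely to a positive vector. Finite mean is not necessary: when it fails, the condition consists of an integral test of Erickson's type and a Liouville property of a linear differential equation. The proof rests on a structure theorem. An irreducible urn with $d$ types and infinite mean has at most $d$ asymptotic phases, whose probabilities are given by an exact formula, and a zero--one law holds in each phase. The bound $d$ is attained. For power-law tails with generic exponents, we obtain the growth exponent of every type from a Bellman equation and prove almost sure convergence to a random vertex of the simplex. For regularly varying tails with a common index, we identify the limit law of the urn.
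\end{abstract}

\section{Introduction}

Since Eggenberger and P\'olya (1923) used an urn to describe contagion, urn schemes have become a standard language for reinforcement, with applications ranging from random trees to adaptive clinical trials [see Janson, 2004; Bai and Hu, 2005; Pemantle, 2007]. We consider the generalized Friedman urn with $d\ge2$ types. Its composition starts from $Y_0\in\R_+^d\setminus\{0\}$ and evolves by
\[
Y_n=Y_{n-1}+X_nD_n .
\]
Here $X_n$ is the unit row vector $e_k$ if the $n$th ball drawn has type $k$, and the replacement matrices $D_n$ are i.i.d.\ with nonnegative entries. Write $|x|=\sum_k|x_k|$ and
\[
p_n=Y_n/|Y_n|,\qquad N_n=X_1+\dots+X_n .
\]
Given the past, the $n$th ball has type $k$ with probability $p_{n-1,k}$, and $D_n$ is independent of the past and of $X_n$. We call $p_n$ the urn proportions and $N_n/n$ the allocation proportions. The $k$th row of $D_1$ is denoted by $\xi_k=(\xi_{k1},\dots,\xi_{kd})$.

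Athreya and Karlin (1968) studied the urn in continuous time. Let $Z(t)$ be the branching process in which, for each $k$, a split of type $k$ occurs at rate $Z_k(t)$ and adds an independent copy of $\xi_k$. Let $0=\tau_0<\tau_1<\cdots$ be the split times and $\zeta=\lim\tau_n\le\infty$. Their embedding can be read off from the rates, also for non-integer compositions.

\begin{thmA}
If $Z(0)=Y_0$, the sequences $(Z(\tau_n))$ and $(Y_n)$ have the same law.
\end{thmA}

For irreducible urns the embedding gives the almost sure convergence of the proportions under an $L\log L$ condition [Athreya and Ney, 1972]. Janson (2004), Bai and Hu (2005) and Laruelle and Pag\`es (2013) obtained finer or more general results under higher moments, and Janson (2024) treated triangular urns with a moment of order greater than one. Kurtz, Lyons, Pemantle and Peres (1997) showed that a first moment suffices for the type frequencies of a Galton--Watson process. For irreducible urns the sharpest result is due to Zhang (2022, Corollaries 2.1 and 2.2). In our setting it reads as follows.

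\begin{thmB}
Let the replacement be irreducible. If $H=\ep[D_1]$ is finite, then $Y_n/n\to\lambda_Hv$, $p_n\to v$ and $N_n/n\to v$ a.s., where $\lambda_H$ is the Perron root of $H$ and $v>0$ is its left eigenvector with $|v|=1$. Conversely, if $Y_n/n$ converges in probability to a finite limit which is not a.s.\ zero, then $H$ is finite.
\end{thmB}

The converse concerns $Y_n/n$ and not the proportions. For $p_n$ and $N_n/n$, Zhang (2022, Theorem 2.2(b)) showed that a positive limit forces $H$ to be finite \emph{provided that one column of $H$ is finite}. This leaves open exactly when the proportions have a positive limit, and what an urn with infinite mean does otherwise. The usual tools do not apply, since there is no mean matrix and no mean differential equation. We know of no earlier general limit theory for irreducible urns with infinite mean.

The purpose of this paper is to give such a theory. We prove the following.
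\begin{itemize}
\item A necessary and sufficient condition, valid for every irreducible urn, for the almost sure convergence of the proportions to a positive vector (Theorems \ref{t:coex} and \ref{t:iff}).
\item With infinite mean, irreducibility no longer makes the limit deterministic. However, there are at most $d$ asymptotic phases, and their probabilities are given by an exact formula (Theorem \ref{t:phase}).
\item For power-law tails, the growth exponents of all types in the generic case (Theorem \ref{t:power}), and the limit law in the case of a common index (Theorem \ref{t:weak}).
\end{itemize}
The general results are in Section \ref{s:main}, the results for power-law tails in Section \ref{s:power}, and the proofs in Section \ref{s:proofs}.

Several ideas come from earlier work. The integral test and Lemma \ref{l:jumps} are versions of results of Kesten (1970) and Erickson (1973) on random walks; see L\'opez Hern\'andez and Wade (2021) for directions of random walks. The martingales in Lemma \ref{l:T} go back to Grey (1977). For one type with infinite mean, Duquesne and Labb\'e (2014) and Foucart and Ma (2019) showed that a single ancestor eventually dominates the population, and Li, Foucart and Zhou (2024) and Harris, Johnston and Pardo (2026) studied the behaviour near explosion. Rubin's argument in Davis (1990) derives monopoly from a race between explosion times. Our main new step is to use domination to show that the probability of an asymptotic event, disintegrated along a generalized explosion time, is \emph{linear} in the initial composition up to an explicit factor. The resulting bound $d$ is the analogue of Blackwell's (1945) bound for non-homogeneous Markov chains with $d$ states.

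\section{Main results}\label{s:main}

We first fix the notation. Inequalities between vectors are coordinatewise and $\one=(1,\dots,1)$. Let $\Delta=\{v\ge0:|v|=1\}$ and $\Delta^\circ=\{v\in\Delta:v>0\}$. For $x\ne0$ put $\hat x=x/|x|$; a condition such as $\hat x\in B$ includes $x\neq0$. The law of the urn with $Y_0=y$ is $\pr_y$. By the strong law for bounded martingale differences,
\begin{equation}\label{e:ces}
\frac{N_n}{n}-\frac1n\sum_{m<n}p_m\to0\quad\text{a.s.}
\end{equation}
We say that $k\to j$ is an edge if $\pr(\xi_{kj}>0)>0$. Loops are allowed.

\begin{assumption}\label{a:irr}
The replacement is irreducible: the graph formed by these edges is strongly connected.
\end{assumption}

\begin{assumption}\label{a:inf}
$\ep[\xi_{kj}]=\infty$ for some $k,j$.
\end{assumption}

Put $U(0)=0$ and, for $x>0$ and Borel sets $B\subset\Delta$,
\[
U(x)=\frac{x}{\sum_k\ep[|\xi_k|\wedge x]},\qquad
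\Lambda(B)=\sum_k\ep\big[U(|\xi_k|);\ \hat\xi_k\in B\big].
\]
The set of \emph{dominant directions} is the compact set
\[
K=\{v\in\Delta:\ \Lambda(B)=\infty\text{ for every neighbourhood $B$ of }v\}.
\]
The first theorem describes the coexistence event
\[
\cC=\Big\{\liminf_{n\to\infty}\min_kN_{n,k}/n>0\Big\}.
\]
It covers reducible urns as well.

\begin{theorem}\label{t:coex}
Suppose that Assumption \ref{a:inf} holds, and that either $Y_0>0$ or Assumption \ref{a:irr} holds. Then $K\ne\emptyset$, and:
\begin{itemize}
\item[(a)] Almost surely on $\cC$, the sets of limit points of $p_n$ and of $N_n/n$ both contain $K$ and are contained in its convex hull.
\item[(b)] $\pr(\cC)>0$ if and only if $K\subset\Delta^\circ$.
\item[(c)] $p_n$ converges to a point of $\Delta^\circ$ with positive probability if and only if $K=\{v\}$ for some $v\in\Delta^\circ$. In that case the event of such convergence is a.s.\ equal to $\cC$, and the limit is $v$. The same holds for $N_n/n$.
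\end{itemize}
\end{theorem}

Even for an irreducible urn, $\pr(\cC)$ may lie strictly between $0$ and $1$. To describe all possible behaviours we need a substitute for the Perron--Frobenius theory. Define $\psi=(\psi_1,\dots,\psi_d)$ by
\[
\psi_k(\lambda)=\ep\big[1-e^{-\lambda\cdot\xi_k}\big],\qquad\lambda\in\R_+^d .
\]
This map is continuous, bounded, increasing and concave. It is smooth on $(0,\infty)^d$, with Jacobian matrix $\psi'=(\partial_j\psi_k)_{k,j}$.

\begin{lemma}\label{l:orbit}
Under Assumptions \ref{a:irr} and \ref{a:inf}, there are $t_*\in[-\infty,\infty)$ and $u:(t_*,\infty)\to(0,\infty)^d$ such that
\[
\dot u=\psi(u),\qquad u(t)\to0\ \text{ as }t\downarrow t_* .
\]
This solution is unique up to a translation of time.
\end{lemma}

Fix such a $u$, with $t_*=0$ or $t_*=-\infty$. Then $h=\dot u>0$ solves the linear equation
\begin{equation}\label{e:lin}
\dot a(t)=\psi'(u(t))\,a(t),\qquad t>t_* .
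\end{equation}
Let $\cA$ be the space of solutions of \eqref{e:lin} for which all ratios $a_k/h_k$ are bounded, and put
\[
r=\dim\cA\in\{1,\dots,d\},\qquad
f_a(y)=\int_{t_*}^\infty e^{-y\cdot u(t)}\,y\cdot a(t)\,dt\quad(a\in\cA).
\]
Note that $f_h\equiv1$.

\begin{definition}
A bounded Borel function $G$ of a sequence in $\R_+^d\setminus\{0\}$ is \emph{macroscopic} if $G((y_n))=G((y_n'))$ whenever $|y_n-y'_{\sigma(n)}|=o(|y_n|)$ for some nonnegative integers $\sigma(n)$ with $\sigma(n+1)-\sigma(n)\in\{0,1\}$ and $\sigma(n)/n\to1$.
\end{definition}

\begin{theorem}\label{t:phase}
Suppose that Assumptions \ref{a:irr} and \ref{a:inf} hold. Then $\cA$ has a basis of positive solutions $a^1,\dots,a^r$ with sum $h$, such that the disjoint events
\[
\Omega_i=\{f_{a^i}(Y_n)\to1\},\qquad i=1,\dots,r,
\]
called the phases, have the following properties.
\begin{itemize}
\item[(a)] For every $y$, $\pr_y(\Omega_i)=f_{a^i}(y)>0$, and these probabilities add up to one.
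\item[(b)] Every macroscopic function of $(Y_n)$ is $\pr_y$-a.s.\ constant on each $\Omega_i$, and the constant does not depend on $y$.
\item[(c)] The sets of limit points of $p_n$ and of $N_n/n$ are nonrandom on each $\Omega_i$. In particular, an almost sure limit of either sequence takes at most $d$ values.
\end{itemize}
\end{theorem}

We can now state the strong law with no moment assumption.

\begin{theorem}\label{t:iff}
Under Assumption \ref{a:irr}, the following statements are equivalent.
\begin{itemize}
\item[(i)] $p_n$ converges a.s.\ to a possibly random vector in $\Delta^\circ$.
\item[(ii)] $N_n/n$ converges a.s.\ to a possibly random vector in $\Delta^\circ$.
\item[(iii)] Either $\ep[D_1]$ is finite, or it is not finite, $K$ is a single point of $\Delta^\circ$, and $r=1$.
\end{itemize}
The limit is then nonrandom. It is the Perron--Frobenius vector in the first case and the point of $K$ in the second. Moreover, if Assumption \ref{a:inf} holds and $K\subset\Delta^\circ$, then $\cC$ is a.s.\ equal to a single phase.
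\end{theorem}

The condition $r=1$ is a Liouville property. With $\chi_k=a_k/h_k$, equation \eqref{e:lin} becomes
\begin{equation}\label{e:chi}
\dot\chi_k=\sum_{j\ne k}q_{kj}\,(\chi_j-\chi_k),\qquad
q_{kj}=\partial_j\psi_k(u)\,\frac{\psi_j(u)}{\psi_k(u)}\ge0 .
\end{equation}
Thus $r=1$ means that all bounded solutions of \eqref{e:chi} are multiples of $\one$. For two types this is an integral test.

\begin{corollary}
Suppose that Assumptions \ref{a:irr} and \ref{a:inf} hold. Fix $t_0>t_*$ and put $I=\int_{t_*}^{t_0}\sum_{k\ne j}q_{kj}(t)\,dt$. Then $r=d$ if and only if $I<\infty$. For $d=2$, therefore, $p_n\to v\in\Delta^\circ$ a.s.\ if and only if $K=\{v\}$ and $I=\infty$.
\end{corollary}

\begin{proof}
Along \eqref{e:chi}, $\max_k\chi_k$ decreases and $\min_k\chi_k$ increases, so only boundedness near $t_*$ matters. If $I<\infty$, all solutions are bounded by Gronwall's inequality. If $I=\infty$, the Wronskian is unbounded by Liouville's formula, so some solution is unbounded.
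\end{proof}

\begin{remark}
Theorem \ref{t:iff}, like Theorem B, concerns positive limits. For limits on the boundary of $\Delta$ and arbitrary laws we obtain the zero--one law in each phase, but no test. For generic power-law tails such limits are determined in the next section.
\end{remark}

\section{Replacement with power-law tails}\label{s:power}

\begin{assumption}\label{a:power}
For every edge $k\to j$, either $\pr(\xi_{kj}>x)=x^{-\alpha_{kj}+o(1)}$ as $x\to\infty$ with $0<\alpha_{kj}\le1$, or $\ep[\xi_{kj}]<\infty$, in which case we put $\alpha_{kj}=1$. At least one $\alpha_{kj}$ is less than one.
\end{assumption}

For an irreducible urn let $w_k$ be the infimum of $\sum_{i\ge1}\alpha_{k_0k_1}\cdots\alpha_{k_{i-1}k_i}$ over the infinite paths $k=k_0\to k_1\to\cdots$. Then $0<w_k<\infty$, and $w$ solves the Bellman equation
\begin{equation}\label{e:bell}
w_k=\min_{j:\,k\to j}\alpha_{kj}(1+w_j).
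\end{equation}
Iterating \eqref{e:bell} shows that it has no other positive solution.

\begin{assumption}\label{a:gen}
For each $k$, the minimum in \eqref{e:bell} is attained at a single type $j=\pi(k)$.
\end{assumption}

Let $\Gamma$ be a cycle of the map $\pi$; fixed points count as cycles. Let $x^\Gamma$ be the smallest vector $x\ge0$ such that
\begin{equation}\label{e:x}
x_k\ge w_k\ \text{ for }k\in\Gamma,\qquad x_j\ge x_k/\alpha_{kj}-1\ \text{ for every edge }k\to j .
\end{equation}
It exists because $w$ satisfies \eqref{e:x} and infima preserve \eqref{e:x}. Put
\[
z_j^\Gamma=\max_{k:\,k\to j}x^\Gamma_k/\alpha_{kj},\qquad x_*^\Gamma=\max_kx_k^\Gamma .
\]

\begin{theorem}\label{t:power}
Suppose that Assumptions \ref{a:irr}, \ref{a:power} and \ref{a:gen} hold. There are disjoint events $E_\Gamma$, indexed by the cycles of $\pi$, which for every $Y_0$ have positive probabilities adding up to one, such that a.s.\ on $E_\Gamma$
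\begin{equation}\label{e:exp}
\frac{\log^+Y_{n,k}}{\log n}\to\frac{z_k^\Gamma}{x_*^\Gamma},\qquad
\frac{\log^+N_{n,k}}{\log n}\to\frac{x_k^\Gamma}{x_*^\Gamma},\qquad k=1,\dots,d .
\end{equation}
\end{theorem}

\begin{corollary}\label{c:generic}
Fix a strongly connected graph. For Lebesgue-almost every choice of exponents $\alpha_{kj}\in(0,1)$ on its edges, and every urn with this graph satisfying Assumption \ref{a:power} with these exponents, $p_n$ and $N_n/n$ converge a.s.\ to the same, possibly random, vertex of $\Delta$.
\end{corollary}

In the examples, $\eta_\alpha$ is a random variable with $\pr(\eta_\alpha>x)=x^{-\alpha}$ for $x\ge1$.

\begin{example}
Let the diagonal entries be distributed as $\eta_\alpha$ with $\alpha<1$, and let all other entries equal $1$. Then $w_k=\alpha/(1-\alpha)$ and $\pi(k)=k$. On $E_{\{k\}}$ we have $p_n\to e_k$. So $r=d$, although every draw adds balls of every type.
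\end{example}

\begin{example}
Let $d=2$, $0<\alpha<\beta<1$, $\xi_1=\eta_\alpha(1,1)$ and $\xi_2=(1,\eta_\beta)$. Here $U(x)$ has order $x^\alpha$, so $K=\{(\frac12,\frac12)\}$. Also
\[
w_1=\frac{\alpha}{1-\alpha},\qquad w_2=\min\Big\{\frac1{1-\alpha},\frac\beta{1-\beta}\Big\}>w_1 .
\]
The set $\{1\}$ is always a cycle, and $x^{\{1\}}=(w_1,w_1)$. On $E_{\{1\}}$ we have $|Y_n|=n^{1/\alpha+o(1)}$, while the second row contributes at most $n^{1/\beta+o(1)}$ balls. Hence $p_n\to(\frac12,\frac12)$ on this event.

If $\beta>1/(2-\alpha)$, there is no other cycle. The strong law then holds with infinite mean. If $\beta<1/(2-\alpha)$, then $\{2\}$ is a second cycle, and $p_n\to(0,1)$ on $E_{\{2\}}$. Thus the condition $r=1$ cannot be dropped from Theorem \ref{t:iff}.
\end{example}

Assumption \ref{a:gen} fails when, for instance, all entries have the same tail index. The last theorem treats this situation under regular variation.

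\begin{assumption}\label{a:rv}
There are $\alpha\in(0,1]$, constants $b_n\to\infty$ and finite measures $\mu_k$ on $\Delta$ such that
\[
n\psi_k(\lambda/b_n)\to\Psi_k(\lambda):=\int_\Delta(\lambda\cdot v)^\alpha\mu_k(dv),\qquad\lambda\in\R_+^d,\ k=1,\dots,d,
\]
and the matrix $\widetilde H=\big(\int v_j\,\mu_k(dv)\big)_{k,j}$ is irreducible.
\end{assumption}

The displayed limit says that a sum of $n$ copies of $\xi_k$, divided by $b_n$, converges to a stable vector. For $\lambda>0$ and $\theta\ge0$ in $\R^d$, let $W$ and $J$ solve
\begin{equation}\label{e:W}
\dot W=\theta+\Psi(W),\quad W(0)=\lambda;\qquad \dot J=\Psi'(W)J,\quad J(0)=\one .
\end{equation}

\begin{theorem}\label{t:weak}
Under Assumption \ref{a:rv}, the limit $c(\lambda,\theta)=\lim_{t\to\infty}J_k(t)/\dot W_k(t)$ exists and does not depend on $k$. For every $Y_0$, the pair $(Y_n/b_n,N_n/n)$ converges in distribution to a pair $(Y^*,N^*)$ with $Y^*\ne0$ a.s., whose law is determined by
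\begin{equation}\label{e:law}
\int_0^\infty\ep\exp\{-s^{1/\alpha}\lambda\cdot Y^*-s\,\theta\cdot N^*\}\,ds=c(\lambda,\theta).
\end{equation}
If $\alpha=1$, then $(Y^*,N^*)=(\lambda_{\widetilde H}v,v)$, where $v\in\Delta^\circ$ is the left Perron--Frobenius vector of $\widetilde H$. If $\alpha<1$, the limit law of $p_n$ is nondegenerate unless all $\mu_k$ are concentrated at one common point.
\end{theorem}

\begin{example}
Let all entries be independent copies of $\eta_1$. Then $b_n=n\log n$, and $p_n\to\one/d$ in probability. But two entries of a row both exceed $x$ with probability $O(x^{-2})$, so $K$ contains only vertices. By Theorem \ref{t:coex}, $\liminf_n\min_kN_{n,k}/n=0$ a.s. So the weak law holds and the strong law fails.
\end{example}

\section{Proofs}\label{s:proofs}

We begin with the integral test. Let $\xi_k(i)$, $i\ge1$, be copies of $\xi_k$, independent over all $k$ and $i$. We construct the urn so that the $i$th draw of type $k$ adds $\xi_k(i)$, using independent uniform variables to make the draws. Put
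\[
\eta(i)=\sum_k|\xi_k(i)|,\qquad S_n=\sum_{i\le n}\eta(i),\qquad\nu(x)=\min\{n:S_n>x\}.
\]
For $x>0$, the sum of $\eta(i)\wedge x$ over $i\le\nu(x)$ lies in $[x,2x]$. Wald's identity gives
\begin{equation}\label{e:wald}
U(x)\le\ep[\nu(x)]\le2d\,U(x).
\end{equation}
The function $U$ is nondecreasing and $U(x)/x$ is nonincreasing, so $U$ is subadditive. Under Assumption \ref{a:inf}, $U(x)=o(x)$ as $x\to\infty$. For an integer $L\ge2$, call $\xi_k(i)$ \emph{$L$-isolated} if it is nonzero and
\[
S_{Li}-|\xi_k(i)|\le|\xi_k(i)|/L .
\]

\begin{lemma}\label{l:jumps}
Suppose that Assumption \ref{a:inf} holds and $B\subset\Delta$ is a Borel set.
\begin{itemize}
\item[(a)] If $\Lambda(B)<\infty$, then $\sum_k\sum_{i\le n}|\xi_k(i)|I\{\hat\xi_k(i)\in B\}=o(S_{\lfloor cn\rfloor})$ a.s.\ for every $c>0$.
\item[(b)] If $\Lambda(B)=\infty$, then for every $L$ there are a.s.\ infinitely many $L$-isolated $\xi_k(i)$ with $\hat\xi_k(i)\in B$.
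\end{itemize}
\end{lemma}

\begin{proof}
For fixed $k$ write $\beta_i=|\xi_k(i)|I\{\hat\xi_k(i)\in B\}$.

(a) We may compare the $\beta_i$ of even index with the $\eta(i)$ of odd index, and conversely. So we can assume that the two sequences are independent. Fix $M\ge1$ and divide $(\beta_i)$ into blocks of length $\ell$. For each block in turn, take successive unused terms $\eta(i)$ until their sum is at least $M$ times the sum of the block. The numbers of terms taken are i.i.d. By \eqref{e:wald} and subadditivity, their mean is at most
\[
2dM\,\ep[U(\beta_1+\dots+\beta_\ell)]\le2dM\big(U(\ell x)+\ell\,\ep[U(\beta_1);\beta_1>x]\big)
\]
for every $x>0$. Taking first $x$ and then $\ell$ large makes this less than $c\ell$. By the strong law, $M\sum_{i\le n}\beta_i\le S_{\lfloor cn\rfloor}$ for all large $n$. Since $M$ is arbitrary, (a) follows.

(b) Choose $k$ with $\ep[U(\beta_1)]=\infty$. Let $F_i$ be the event that $\beta_i>0$ and $\xi_k(i)$ is $L$-isolated. Let $\beta$ be a copy of $\beta_1$ independent of $(S_n)$, and put $\rho_l=\pr(\beta>0,S_l\le\beta)$. By \eqref{e:wald},
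\[
\Sigma_n:=\sum_{0\le l<n}\rho_l=\ep[\nu(\beta)\wedge n;\ \beta>0]\to\infty .
\]
The variable $\nu(x)\wedge n$ is at most a sum of $L$ copies of $\nu(x/L)\wedge n$. Also $\pr(F_i)\ge\pr(\beta>0,S_{Li}\le\beta/L)$. Hence
\[
\Sigma_n\le L\sum_{0\le l<n}\pr(\beta>0,S_l\le\beta/L)\le L^2\Big(1+\sum_{i\le n}\pr(F_i)\Big).
\]
If $i<j\le Li$, then $F_i$ and $F_j$ are disjoint. If $j>Li$, then $F_j$ implies $\beta_j>0$ and $\sum_{Li<l<j}\eta(l)\le\beta_j$. This last event is independent of $F_i$ and has probability $\rho_{j-Li-1}$. Therefore
\[
\sum_{i<j\le n}\pr(F_i\cap F_j)\le \Sigma_n\sum_{i\le n}\pr(F_i).
\]
The second moment form of the Borel--Cantelli lemma [Kochen and Stone, 1964] gives $\pr(F_i\text{ i.o.})\ge1/(2L^2)$. By the Hewitt--Savage law for the i.i.d.\ sequence $(\xi_1(i),\dots,\xi_d(i))$, this probability is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coex}]
Lemma \ref{l:jumps}(a) with $B=\Delta$ and $c=1$ shows that $\Lambda(\Delta)=\infty$. Every compact set disjoint from $K$ has finite $\Lambda$-measure. Hence $K\neq\emptyset$.

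(a) Fix $c>0$ and work on the event that $\min_kN_{n,k}\ge cn$ for all large $n$. Then $|Y_n|\ge S_{\lfloor cn\rfloor}$ for large $n$. By Lemma \ref{l:jumps}(a), the additions whose directions are at distance at least $\eps$ from $K$ contribute $o(|Y_n|)$ to $Y_n$. So all limit points of $p_n$ are in the convex hull of $K$. By \eqref{e:ces}, so are those of $N_n/n$.

Next let $B$ be a ball from a countable base of $\Delta$ which meets $K$, and let $L>1/c$. There are infinitely many $L$-isolated $\xi_k(i)$ with direction in $B$. For large $i$, such a vector is added at a step $n_i\le i/c$, and $|\xi_k(i)|\ge S_{Li}/2\to\infty$. For $n_i\le n\le Li$ we have $|Y_n-\xi_k(i)|\le|Y_0|+|\xi_k(i)|/L$. Together with \eqref{e:ces}, this gives
\[
\max_{n_i\le n\le Li}|p_n-\hat\xi_k(i)|\le\frac2L+o(1),\qquad
\Big|\frac{N_{Li}}{Li}-\hat\xi_k(i)\Big|\le\frac2L+\frac2{cL}+o(1).
\]
Letting $L\to\infty$ and shrinking $B$ shows that both limit sets contain $K$.

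(b) Necessity follows from (a). For sufficiency we may assume $Y_0>0$, because an irreducible urn reaches a positive composition with positive probability. Choose $c>0$ such that every coordinate of every point of $K$ exceeds $4c$. Then $4c<1/d$, and $B=\{v:\min_kv_k\le4c\}$ has finite $\Lambda$-measure.

Condition on all the $\xi_k(i)$. By Lemma \ref{l:jumps}(a), there is $n_0$ such that for $n\ge n_0$ the sum in that lemma, plus $|Y_0|$, is at most $S_{\lfloor cn\rfloor}/2$. If $n\ge n_0$ and $\min_kN_{n,k}\ge cn$, then at least half of $|Y_n|$ comes from additions with direction outside $B$, so that $\min_kp_{n,k}\ge2c$.

Let $n_1\ge n_0$ be a multiple of $d$. With positive probability $N_{n_1}=(n_1/d)\one$. From then on, each process $\exp\{cn-N_{n,k}\}$ is a supermartingale up to the first time that $\min_kN_{n,k}<cn$, because $e^c\{1-2c(1-e^{-1})\}\le1$. The probability that this time is finite is at most $de^{-3cn_1}$, which is less than one for large $n_1$. Hence $\pr(\cC)>0$.

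(c) By \eqref{e:ces}, convergence of either sequence to a point of $\Delta^\circ$ implies $\cC$ a.s. Now apply (a) and (b).
\end{proof}

We turn to the branching process. Let $N(t)$ count the splits of each type up to time $t$. For $\lambda>0$ and $\theta\ge0$, let $V_t=V_t(\lambda,\theta)$ solve
\[
\dot V_{t,k}=1-e^{-\theta_k}\big(1-\psi_k(V_t)\big),\qquad V_0=\lambda .
\]
Applying the generator shows that $\exp\{-Z(s)\cdot V_{t-s}-\theta\cdot N(s)\}$, $s\le t$, stopped at $\tau_n$, is a bounded martingale. Since $|Z(\tau_n)|\to\infty$ on $\{\zeta<\infty\}$, we obtain the standard formula
\begin{equation}\label{e:lap}
\ep_y\big[e^{-\lambda\cdot Z(t)-\theta\cdot N(t)};\ t<\zeta\big]=e^{-y\cdot V_t(\lambda,\theta)} .
\end{equation}
Write $V_t(\lambda)=V_t(\lambda,0)$. This is the flow of $\psi$, and it is increasing in $\lambda$. Under Assumption \ref{a:irr}, all its coordinates increase strictly to infinity with $t$, and $|Y_n|\to\infty$ a.s.

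\begin{proof}[Proof of Lemma \ref{l:orbit}]
For small $\eps$ choose $t_\eps$ with $|V_{t_\eps}(\eps\one)|=1$. The functions $t\mapsto V_{(t+t_\eps)^+}(\eps\one)$ are uniformly Lipschitz on $\R$. As $\eps\to0$, a subsequence converges locally uniformly to a nondecreasing solution $u\ge0$ of $\dot u=\psi(u)$ with $|u(0)|=1$. Its limit at $-\infty$ is a zero of $\psi$, hence is $0$ by irreducibility. Put $t_*=\inf\{t:u(t)\ne0\}$. If $u_j>0$ on $(t,\infty)$ and $k\to j$, then $u_k>0$ there too. Thus $u>0$ on $(t_*,\infty)$.

For any solution as in the lemma, \eqref{e:lap} gives
\begin{equation}\label{e:zeta}
\pr_y(\zeta>t)=\lim_{s\downarrow t_*}e^{-y\cdot u(s+t)},\qquad t>0 .
\end{equation}
So $\zeta<\infty$ a.s.\ if $t_*$ is finite, and $\zeta=\infty$ a.s.\ otherwise. In the first case \eqref{e:zeta} proves uniqueness.

Suppose that $t_*=-\infty$, and let $H^M=(\ep[\xi_{kj}\wedge M])_{k,j}$. For $|\lambda|\le1/M$ we have $\psi(\lambda)\ge\frac12H^M\lambda$. Hence $u(t+\eps)\ge e^{\eps H^M/2}u(t)$ for all sufficiently negative $t$. Any two types are joined by a path through an edge with infinite mean, so every entry of $e^{\eps H^M/2}$ tends to infinity with $M$. Consequently, for every $\eps>0$,
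\begin{equation}\label{e:fast}
\min_ku_k(t+\eps)/|u(t)|\to\infty\qquad\text{as }t\to-\infty .
\end{equation}
Let $\tilde u$ be another solution, and define $c_t$ by $|\tilde u(t+c_t)|=|u(t)|$. Apply \eqref{e:fast} to both solutions and use the monotonicity of the flow. For sufficiently negative $t$ and all $s\ge t$ we get
\[
\tilde u(s+c_t)\le u(s+\eps),\qquad u(s)\le\tilde u(s+c_t+\eps).
\]
Taking $s=0$ shows that $c_t$ stays bounded as $t\to-\infty$. As $\eps$ is arbitrary, any limit point $c$ satisfies $\tilde u(\cdot+c)=u$.
\end{proof}

Until the end of the proof of Theorem \ref{t:iff}, Assumptions \ref{a:irr} and \ref{a:inf} are in force. Let $Z'$ and $Z''$ be independent processes started from $y'$ and $y''$. Their sum, with the splits merged and run until the first explosion, is the process started from $y'+y''$. Let $\tau_n$ be its split times, and let $\sigma(n)$ be the number of splits of $Z'$ among the first $n$.

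\begin{lemma}\label{l:T}
There is a functional $T=T(Z)$, equal to $\zeta$ if $t_*=0$, with the following properties.
\begin{itemize}
\item[(a)] $\pr_y(T>t)=e^{-y\cdot u(t)}$ for $t>t_*$, and $T(Z)=t+T(Z(t+\cdot))$ for $0\le t<\zeta$.
\item[(b)] $T(Z'+Z'')=T'\wedge T''$, where $T'=T(Z')$ and $T''=T(Z'')$.
\item[(c)] On $\{T'<T''\}$, a.s.\ $|Z''(\tau_n)|=o(|Z'(\tau_n)|)$ and $\sigma(n)/n\to1$. If $t_*=0$, then $|Z''(\tau_n)|$ and $n-\sigma(n)$ are bounded on this event.
\end{itemize}
\end{lemma}

\begin{proof}
If $t_*=0$, use \eqref{e:zeta} and the fact that $Z''$ splits finitely often before $T'$ when $T'<T''$. If $t_*=-\infty$, put
\[
T=\sup\{s\in\R:\ Z(t)\cdot u(s-t)\to0\text{ as }t\to\infty\}.
\]
The shift property and (b) are immediate. By \eqref{e:lap}, $\exp\{-Z(t)\cdot u(s-t)\}$ is a bounded martingale in $t$. Its limit is $1$ if $s<T$. By \eqref{e:fast}, its limit is $0$ if $s>T$. So $\pr_y(T>s)\le e^{-y\cdot u(s)}\le\pr_y(T\ge s)$, and (a) follows by continuity.

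If $T'<s'<s''<T''$ with $s',s''$ rational, then
\[
|Z'(t)|\,|u(s'-t)|\to\infty,\qquad|Z''(t)|\min_ku_k(s''-t)\to0 .
\]
By \eqref{e:fast}, $|Z''(t)|=o(|Z'(t)|)$. The conditional probability that the next split belongs to $Z''$ therefore tends to zero, and $\sigma(n)/n\to1$ as in \eqref{e:ces}.
\end{proof}

For a function $G$ of a sequence, write $G(Z)=G((Z(\tau_n))_n)$. Let $\cG$ be the set of bounded, Borel, shift-invariant $G$ such that, for all $y'$ and $y''$,
\begin{equation}\label{e:G}
G(Z'+Z'')=G(Z')\quad\text{a.s.\ on }\{T'<T''\}.
\end{equation}
We identify functions which agree $\pr_y$-a.s.\ for every $y$. The set $\cG$ is an algebra and contains the indicators of the level sets of its members. By Lemma \ref{l:T}(c), it contains every macroscopic function.

\begin{lemma}\label{l:iso}
The relation ``$\ep_y[G]=f_a(y)$ for all $y$'' defines a linear bijection $G\mapsto a$ from $\cG$ onto $\cA$. If $0\le G\le1$, then $0\le a\le h$.
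\end{lemma}

\begin{proof}
\emph{Step 1: linearity in $y$.} Let $G\in\cG$ with $0\le G\le1$. By Lemma \ref{l:T}(a), the measure $\ep_y[G;T\in dt]$ has a density $g(y,t)$ with $0\le g(y,t)\le e^{-y\cdot u(t)}y\cdot h(t)$. Since $T'\ne T''$ a.s., \eqref{e:G} and Lemma \ref{l:T}(b) give
\[
g(y'+y'',t)=g(y',t)e^{-y''\cdot u(t)}+g(y'',t)e^{-y'\cdot u(t)}\quad\text{for a.e.\ }t .
\]
Thus $y\mapsto e^{y\cdot u}g(y,\cdot)$ is an additive map with values in the nonnegative locally integrable functions. Such a map is monotone and linear over the positive rationals, hence linear. So we may take
\begin{equation}\label{e:g}
g(y,t)=e^{-y\cdot u(t)}\,y\cdot a(t),
\end{equation}
with $a$ measurable and $0\le a\le h$.

\emph{Step 2: the equation for $a$.} Fix $t>0$. The event $\{T-t>t_*\}$ is a.s.\ contained in $\{t<\zeta\}$. The Markov property and the shift invariance of $G$ give, for a.e.\ $s>t_*$,
\[
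g(y,s+t)=\ep_y[g(Z(t),s);\ t<\zeta]=e^{-y\cdot u(s+t)}\,y\cdot\big(V_t'(u(s))a(s)\big).
\]
Here $V_t'$ is the Jacobian matrix of the flow, and the second equality is the derivative of \eqref{e:lap} at $\lambda=u(s)$ in the direction $a(s)$. By Fubini's theorem, for a.e.\ $s$ we have $a(s+t)=V_t'(u(s))a(s)$ for a.e.\ $t$. The right side, as a function of $s+t$, solves \eqref{e:lin}. Letting $s\downarrow t_*$, we see that $a$ agrees a.e.\ with a member of $\cA$. Integrating \eqref{e:g} gives $\ep_y[G]=f_a(y)$. The construction extends to all $G\in\cG$ by linearity.

\emph{Step 3: uniqueness and injectivity.} The function $x\mapsto f_a(xe_k)/x$ is the Laplace transform of the bounded function $(a_k/h_k)\circ u_k^{-1}$. So $f_a$ determines $a$. It also determines $G$, because $G=\lim f_a(Y_n)$ a.s.\ by martingale convergence.

\emph{Step 4: surjectivity.} Let $a\in\cA$ with $|a_k|\le Ch_k$ for all $k$, and define $g$ by \eqref{e:g}. Then
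\[
\sum_ky_k\,\ep[g(y+\xi_k,t)-g(y,t)]
=e^{-y\cdot u}\big\{y\cdot(\psi'(u)a)-(y\cdot\psi(u))(y\cdot a)\big\}=\partial_tg(y,t).
\]
The function $g(y,\cdot)$ tends to zero at $t_*$ and at $\infty$. Integration in $t$ shows that $f_a(Y_n)$ is a bounded martingale. Hence $G=\limsup f_a(Y_n)$ is shift-invariant and $\ep_y[G]=f_a(y)$.

It remains to check \eqref{e:G}. We have
\begin{align*}
|f_a(y'+y'')-f_a(y')|
&\le C\int(1-e^{-y''\cdot u})e^{-y'\cdot u}\,y'\cdot h\,dt+C\int e^{-(y'+y'')\cdot u}\,y''\cdot h\,dt\\
&=2C\,\pr_{y',y''}(T''<T').
\end{align*}
Evaluate this at $(Z'(\tau_n),Z''(\tau_n))$. The last probability becomes the conditional probability of $\{T''<T'\}$ given the history of the pair up to $\tau_n$. This event is a.s.\ determined by the history before $\lim\tau_n$; when $t_*=0$, it is the event that $n-\sigma(n)\to\infty$. So the conditional probability tends to zero a.s.\ on $\{T'<T''\}$. As $\sigma(n)\to\infty$ there, \eqref{e:G} follows.
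\end{proof}

\begin{proof}[Proof of Theorem \ref{t:phase}]
By Lemma \ref{l:iso}, $\dim\cG=r$. The events whose indicators belong to $\cG$ therefore form a finite Boolean algebra modulo null sets. Every member of $\cG$ is constant on each atom, so there are exactly $r$ atoms. Let $a^1,\dots,a^r$ correspond to their indicators. These solutions form a basis of $\cA$, are nonnegative, and add up to $h$. By martingale convergence, the $i$th atom is a.s.\ equal to $\Omega_i$.

A nonzero solution of \eqref{e:lin} is nonzero at every time. Also $\dot a^i_k\ge\partial_j\psi_k(u)a^i_j$, and $\partial_j\psi_k>0$ when $k\to j$. By irreducibility $a^i>0$. This proves (a) and (b).

For (c), apply (b) to the macroscopic functions $\liminf|\hat y_n-v|$ and $\liminf|n^{-1}\sum_{m<n}\hat y_m-v|$, with $v$ in a countable dense subset of $\Delta$, and use \eqref{e:ces}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
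The case of finite mean is Theorem B. For infinite mean, it suffices to prove the last assertion; the equivalence then follows from Theorems \ref{t:coex}(c) and \ref{t:phase}(a).

Let $K\subset\Delta^\circ$. By Theorems \ref{t:coex}(b) and \ref{t:phase}(c), $\cC$ is a nonempty union of phases. Suppose that it contains two of them, say $\Omega_1$ and $\Omega_2$. Let $a\in\cA$ with $0\le a\le h$, and let $\delta y\le y'\le y/\delta$. Splitting the integral at $y\cdot u(t)=M$ gives
\begin{equation}\label{e:harn}
f_a(y')\le\delta^{-1}\int e^{-\delta y\cdot u}\,y\cdot a\,dt\le\delta^{-1}e^Mf_a(y)+\delta^{-2}e^{-\delta M}\qquad(M>0).
\end{equation}

Let $\Theta_L$ be the upper limit of $f_{a^1}(|\xi_k(i)|\one)$ as $i\to\infty$ along the $L$-isolated vectors. It is well defined by Lemma \ref{l:jumps}(b), and a.s.\ constant by the Hewitt--Savage law.

Let $\cC_L$ be the event that $\min_kN_{n,k}\ge n/L$ for all large $n$. On $\cC_L$, an $L$-isolated $\xi_k(i)$ with $i$ large is added at a step $n_i\le Li$, so $|\xi_k(i)|\le|Y_{n_i}|\le2|\xi_k(i)|$. By Theorem \ref{t:coex}(a), $p_n$ stays away from the boundary of $\Delta$. So $Y_{n_i}$ and $|\xi_k(i)|\one$ are comparable coordinatewise, up to a random constant. Applying \eqref{e:harn} to $a^1$ and to $h-a^1$ shows that $\Theta_L=1$ on $\cC_L\cap\Omega_1$ and $\Theta_L=0$ on $\cC_L\cap\Omega_2$. For large $L$ both events have positive probability, which is a contradiction.
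\end{proof}

For Theorem \ref{t:power} we need one more consequence of Lemma \ref{l:iso}. It allows us to consider only initial compositions with many balls of a single type.

\begin{lemma}\label{l:test}
Suppose that Assumptions \ref{a:irr} and \ref{a:inf} hold and that the indicator of $E$ belongs to $\cG$. If $\pr_{xe_k}(E)\to0$ as $x\to\infty$ for each $k$, then $\pr_y(E)=0$ for all $y$.
\end{lemma}

\begin{proof}
Write $\pr_y(E)=f_a(y)$ and $F(t)=\int_{t_*}^ta\le u(t)$. We have $f_a(e_k/u_k(t))\ge e^{-1}F_k(t)/u_k(t)$. So for every $\eps>0$ there is $t_\eps>t_*$ with $F\le\eps u$ on $(t_*,t_\eps]$. Integration by parts gives
\[
f_a(y)=\int(y\cdot F)\,e^{-y\cdot u}\,d(y\cdot u)\le\eps+\int_{y\cdot u(t_\eps)}^\infty xe^{-x}dx .
\]
Thus $f_a(y)\to0$ as $|y|\to\infty$. The indicator of $E$, being $\lim f_a(Y_n)$, vanishes a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:power}]
\emph{Step 1: the exponents.} For an edge put $\gamma_{kj}=1+w_j-w_k/\alpha_{kj}\ge0$. This vanishes exactly when $j=\pi(k)$. Fix $0<\gamma\le\min_kw_k$ not exceeding any positive $\gamma_{kj}$. We use the following fact.
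\begin{itemize}
\item[(F)] Suppose that $0\le x\le w$ and that $x_j\le x_k/\alpha_{kj}-1$ for every edge $k\to j$ of some cycle of the graph. Then this is a cycle of $\pi$, and $x=w$ on it.
\end{itemize}
Indeed, $\delta=w-x$ satisfies $\delta_j\ge\gamma_{kj}+\delta_k/\alpha_{kj}\ge\delta_k$ along the cycle. So $\delta$ is constant there and all these $\gamma_{kj}$ vanish. Some $\alpha_{kj}$ on the cycle is less than one, since otherwise $w$ would drop by one along each edge. Hence $\delta=0$ on the cycle.

The vector equal to $w$ on $\Gamma$ and to $w-\gamma\one$ elsewhere satisfies \eqref{e:x}. Therefore $x^\Gamma=w$ on $\Gamma$ and $x^\Gamma<w$ off $\Gamma$. Moreover $x_j^\Gamma=(z_j^\Gamma-1)^+$, by \eqref{e:bell} on $\Gamma$ and by minimality off $\Gamma$.

Define $E_\Gamma$ as the event that the first limit in \eqref{e:exp} holds for all $k$. The largest of these limits is $1+1/x_*^\Gamma$. So they determine $x^\Gamma$, hence $\Gamma$, and the events are disjoint. On $E_\Gamma$,
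\[
p_{n,k}\le n^{(z_k^\Gamma-1)/x_*^\Gamma-1+o(1)},
\]
with equality if $z_k^\Gamma>0$. The second limit in \eqref{e:exp} then follows from L\'evy's extension of the Borel--Cantelli lemma.

Fix a type $l$. Let $\Gamma$ be the cycle reached from $l$ by iterating $\pi$, and let $B$ be the set of all types from which iteration leads to $\Gamma$. Steps 2--4 show that
\begin{equation}\label{e:goal}
\pr_{xe_l}(E_\Gamma\cap\{\zeta<\infty\})\to1\qquad\text{as }x\to\infty .
\end{equation}
This proves the theorem. Indeed, it implies $t_*=0$, so the indicators of the $E_\Gamma$ belong to $\cG$ by the last sentence of Lemma \ref{l:T}. Each $E_\Gamma$ then contains a phase, and the complement of their union is null by Lemma \ref{l:test}.

\emph{Step 2: the speed of explosion.} Let $\Pi^k$ be independent compound Poisson processes with rate one and jumps distributed as $\xi_k$. For all $y$ at once, we construct $Z$ by
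\[
Z(t)=y+\sum_k\Pi^k(A_k(t)),\qquad A_k(t)=\int_0^tZ_k(s)\,ds .
\]
For every edge, $\Pi^k_j(x)=x^{1/\alpha_{kj}+o(1)}$ a.s.\ as $x\to\infty$. For finite mean this is the strong law. Otherwise the upper bound follows from the Marcinkiewicz--Zygmund law, and the lower bound from the Borel--Cantelli lemma for the largest jump. Fix a realization with these asymptotics, in which the jump counts also obey the strong law. It suffices to show that $E_\Gamma\cap\{\zeta<\infty\}$ occurs for $y=\rho^{1+w_l}e_l$ whenever $\rho$ is large enough.

Put
\[
R=R(t)=\max\Big\{\rho,\ \max_kA_k(t)^{1/w_k}\Big\}.
\]
This function is continuous and increases to infinity as $t\uparrow\zeta$. For $0<\eps<1/2$ there is $R_\eps$, not depending on $\rho$, such that when $R(t)\ge R_\eps$,
\[
Z_j(t)\le R^{1+w_j+\eps}\ \text{ for all }j,\qquad Z_j(t)\ge R^{1+w_j-\eps}\ \text{ for some }j .
\]
The first bound uses $\gamma_{kj}\ge0$. For the second, take $j=l$ if $R=\rho$, and $j=\pi(k)$ if $R=A_k^{1/w_k}$. Since $\dot A=Z$ and $Z$ is nondecreasing, the time needed for $R$ to double lies between $C^{-1}R^{-1-\eps}$ and $CR^{-1+\eps}$. Here and below, constants do not depend on $\rho$. Summing over successive doublings gives $\zeta<\infty$ and
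\begin{equation}\label{e:R}
R(\zeta-s)=s^{-1+o(1)}\qquad\text{as }s\downarrow0 .
\end{equation}
For $\rho\ge R_\eps$ and fixed $q>1$, it also gives
\begin{equation}\label{e:intR}
\int_0^tR(s)^q\,ds\le CR(t)^{q-1+\eps},\qquad t<\zeta .
\end{equation}

\emph{Step 3: the types outside $B$ stay small.} Choose $\kappa\in(0,1)$ with $\kappa(1+w_j)\le\gamma$ and $(1-\kappa)(1+w_j)>1$ for all $j$. Put $\eps=\kappa/3$. We claim that for large $\rho$,
\begin{equation}\label{e:trap}
A_j(t)<R(t)^{(1-\kappa)w_j}\qquad\text{for all }j\notin B,\ t<\zeta .
\end{equation}
Consider times up to the first failure of \eqref{e:trap}, and let $j\notin B$. Then $y_j=0$. A type $k\in B$ has $\pi(k)\neq j$, so it contributes at most $R^{1+w_j-\gamma+\eps/2}$ to $Z_j$. A type $k\notin B$ contributes at most $R^{(1-\kappa)(1+w_j)+\eps/2}$. Hence $Z_j\le R^{(1-\kappa)(1+w_j)+\eps}$, and \eqref{e:intR} yields $A_j\le CR^{(1-\kappa)w_j-\eps}$. For large $\rho$ this excludes a first failure.

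\emph{Step 4: identification of the exponents.} Fix such a $\rho$. Let $\overline x_j$ and $\underline x_j$ be the upper and lower limits of $\log^+A_j(\zeta-s)/\log(1/s)$ as $s\downarrow0$. By \eqref{e:R} and \eqref{e:trap}, $\overline x\le w$, with strict inequality outside $B$. Integrating $Z_j$, and using $A_j(\zeta-s)\ge sZ_j(\zeta-2s)$ for the lower bound, we get
\begin{equation}\label{e:ul}
\overline x_j\le\Big(\max_{k:\,k\to j}\overline x_k/\alpha_{kj}-1\Big)^+,\qquad
\underline x_j\ge\underline x_k/\alpha_{kj}-1\quad(k\to j).
\end{equation}

Suppose that $\overline x_j>x_j^\Gamma$. By \eqref{e:ul} there is an edge $k\to j$ with $\overline x_j\le\overline x_k/\alpha_{kj}-1$, and then \eqref{e:x} gives $\overline x_k>x_k^\Gamma$. Repeating this produces a cycle as in (F) on which $\overline x>x^\Gamma$. By (F), it is a cycle of $\pi$ on which $\overline x=w$. So it lies in $B$ and equals $\Gamma$, contradicting $x^\Gamma=w$ on $\Gamma$. Thus $\overline x\le x^\Gamma$.

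It follows that near $\zeta$ the maximum defining $R$ is attained in $\Gamma$. Let $k\in\Gamma$ attain it at time $\zeta-d\,s$. Then
\[
A_{\pi(k)}(\zeta-(d-1)s)\ge s\,\Pi^k_{\pi(k)}\big(A_k(\zeta-d\,s)\big)=s^{-w_{\pi(k)}+o(1)} .
\]
Going round the cycle in at most $d-1$ such steps shows that $\underline x\ge w$ on $\Gamma$. By \eqref{e:ul}, $\underline x$ satisfies \eqref{e:x}. Therefore $\underline x=\overline x=x^\Gamma$.

Consequently $\log^+Z_j(\zeta-s)/\log(1/s)\to z_j^\Gamma$, and the number of splits before time $\zeta-s$ is $s^{-x_*^\Gamma+o(1)}$. So $E_\Gamma$ occurs, and \eqref{e:goal} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:generic}]
For each of the finitely many maps $\pi$ along edges, the solution of the equations $w_k=\alpha_{k\pi(k)}(1+w_{\pi(k)})$ depends only on the exponents of the edges used by $\pi$. A tie in \eqref{e:bell} then prescribes the exponent of another edge. So Assumption \ref{a:gen} holds almost everywhere.

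By \eqref{e:exp}, it remains to show that almost everywhere the positive coordinates of $x=x^\Gamma$ are distinct. For $j\notin\Gamma$ with $x_j>0$, choose a parent $k$ with $x_j=x_k/\alpha_{kj}-1$. By (F), these choices form a forest rooted in $\Gamma$. There are finitely many possible cycles and forests, so we may fix both.

Suppose that $x_j=x_{j'}>0$ with $j\ne j'$. If both types lie in $\Gamma$, this defines a null set, because the map $(\alpha_{k\pi(k)})_{k\in\Gamma}\mapsto(w_k)_{k\in\Gamma}$ has the smooth inverse $\alpha_{k\pi(k)}=w_k/(1+w_{\pi(k)})$. Otherwise one of them, say $j$, lies outside $\Gamma$ and is not an ancestor of the other. Then $x_j$ is strictly monotone in the exponent of the edge from its parent, while $x_{j'}$ does not involve this exponent. Again the set is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
\emph{Step 1: existence of $c(\lambda,\theta)$.} Both $J$ and $\dot W$ solve the linear equation in \eqref{e:W}. So $\chi_k=J_k/\dot W_k$ solves an equation of the form \eqref{e:chi}, with rates $\partial_j\Psi_k(W)\dot W_j/\dot W_k$.

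If $\alpha=1$, then $J=e^{t\widetilde H}\one$ and $\dot W=e^{t\widetilde H}(\theta+\widetilde H\lambda)$. The Perron--Frobenius theorem gives
\begin{equation}\label{e:c1}
c(\lambda,\theta)=1/(v\cdot\theta+\lambda_{\widetilde H}\,v\cdot\lambda).
\end{equation}

If $\alpha<1$, then $C(1+t)^{1/(1-\alpha)}\one$ is a subsolution for $W$ when $C$ is small and a supersolution when $C$ is large. So every $W_k$ has order $(1+t)^{1/(1-\alpha)}$, and every $\dot W_k$ has order $(1+t)^{\alpha/(1-\alpha)}$. The rates therefore have order $1/(1+t)$ if $\widetilde H_{kj}>0$, and vanish otherwise. In the time variable $\log(1+t)$, the solution matrices over unit intervals are stochastic matrices with entries bounded away from zero. Hence $\max_k\chi_k-\min_k\chi_k\to0$. Since the maximum decreases and the minimum increases, all $\chi_k$ have a common limit.

\emph{Step 2: a generating function.} Put
\[
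F_m(s)=\ep_y\exp\{-\lambda\cdot Y_{\lfloor ms\rfloor}/b_m-\theta\cdot N_{\lfloor ms\rfloor}/m\},\qquad
W^m(t)=b_mV_{tm/b_m}(\lambda/b_m,\theta/m).
\]
Let $J^m$ be the derivative of $W^m$ with respect to $\lambda$ in the direction $\one$. Then $\dot W^m=\Phi^m(W^m)$, where
\[
\Phi_k^m(x)=m(1-e^{-\theta_k/m})+e^{-\theta_k/m}m\psi_k(x/b_m)\to\theta_k+\Psi_k(x).
\]
These functions are concave and differentiable on $(0,\infty)^d$. So they and their gradients converge locally uniformly there [Rockafellar, 1970, Theorem 25.7]. It follows that $\chi^m_k=J^m_k/\dot W_k^m$ converges to $\chi_k$ uniformly on bounded time intervals.

The process $Z$ waits a mean time $1/|Y_n|$ between $\tau_n$ and $\tau_{n+1}$. Differentiating \eqref{e:lap} in $\lambda$ in the direction $\one$, and integrating over time, therefore gives
\[
\int_0^\infty F_m(s)\,ds=\int_0^\infty\frac{y\cdot J^m(t)}{y\cdot\dot W^m(t)}\;e^{-y\cdot W^m(t)/b_m}\,d\Big(\frac{y\cdot W^m(t)}{b_m}\Big).
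\]
The ratio on the right is integrated against a measure whose total mass tends to one, and whose mass on any fixed interval $[0,t_0]$ tends to zero. Also $\chi^m$ solves an equation of the form \eqref{e:chi}. So for $t\ge t_0$ the ratio lies between $\min_k\chi^m_k(t_0)$ and $\max_k\chi^m_k(t_0)$. Letting $m\to\infty$ and then $t_0\to\infty$ gives $\int F_m\to c(\lambda,\theta)$. Since $|N_n|=n$, replacing $\theta$ by $\theta+q\one$ gives
\begin{equation}\label{e:Fm}
\int_0^\infty e^{-qs}F_m(s)\,ds\to c(\lambda,\theta+q\one),\qquad q\ge0 .
\end{equation}

\emph{Step 3: inversion.} One draw multiplies the conditional expectation of the exponential in $F_m$ by $1-p_n\cdot\Phi^m(\lambda)/m$. So the $F_m$ are asymptotically uniformly Lipschitz, and every subsequential limit $F$ satisfies
\[
\exp\{-s\max_k(\theta_k+\Psi_k(\lambda))\}\le F(s)\le\exp\{-s\min_k(\theta_k+\Psi_k(\lambda))\}.
\]
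By \eqref{e:Fm}, all these limits have the same Laplace transform. Thus $F_m\to F$ pointwise.

By the lower bound, $F(1)\to1$ as $(\lambda,\theta)\to0$. The continuity theorem for Laplace transforms now gives convergence in distribution to some $(Y^*,N^*)$. The upper bound, as $\lambda\to\infty$, gives $Y^*\ne0$ a.s. Assumption \ref{a:rv} implies $b_{\lfloor ms\rfloor}/b_m\to s^{1/\alpha}$, so $F(s)$ is the integrand in \eqref{e:law}. This proves \eqref{e:law}, which determines the law through \eqref{e:Fm}. For $\alpha=1$, the stated limit follows from \eqref{e:c1}.

Finally let $\alpha<1$, and suppose that $p_n$ converges in probability to a constant $v$. Then so does $N_n/n$. Since $Y_n=y+\sum_k\sum_{i\le N_{n,k}}\xi_k(i)$ and the summands are nonnegative, $Y^*$ is stable with Laplace exponent $\sum_kv_k\Psi_k$. It lies on the ray through $v$, so $\sum_kv_k\mu_k$ is concentrated at $v$. Hence $v_k>0$ and $\widetilde H_{kj}>0$ imply $v_j>0$. By irreducibility $v>0$, and every $\mu_k$ is concentrated at $v$.
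\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} Athreya, K. B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} \textbf{39} 1801--1817.
\bibitem{AN} Athreya, K. B. and Ney, P. E. (1972). \emph{Branching Processes}. Springer.
\bibitem{BH} Bai, Z. D. and Hu, F. (2005). Asymptotics in randomized urn models. \emph{Ann. Appl. Probab.} \textbf{15} 914--940.
\bibitem{Bl} Blackwell, D. (1945). Finite non-homogeneous chains. \emph{Ann. of Math.} \textbf{46} 594--599.
\bibitem{Da} Davis, B. (1990). Reinforced random walk. \emph{Probab. Theory Related Fields} \textbf{84} 203--229.
\bibitem{DL} Duquesne, T. and Labb\'e, C. (2014). On the Eve property for CSBP. \emph{Electron. J. Probab.} \textbf{19}, no. 6.
\bibitem{EP} Eggenberger, F. and P\'olya, G. (1923). \"Uber die Statistik verketteter Vorg\"ange. \emph{Z. Angew. Math. Mech.} \textbf{3} 279--289.
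\bibitem{Er} Erickson, K. B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} \textbf{185} 371--381.
\bibitem{FM} Foucart, C. and Ma, C. (2019). Continuous-state branching processes, extremal processes and super-individuals. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} 1061--1086.
\bibitem{Gr} Grey, D. R. (1977). Almost sure convergence in Markov branching processes with infinite mean. \emph{J. Appl. Probab.} \textbf{14} 702--716.
\bibitem{HJP} Harris, S. C., Johnston, S. G. G. and Pardo, J. C. (2026). Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810.
\bibitem{J04} Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} 177--245.
\bibitem{J24} Janson, S. (2024). Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299.
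\bibitem{Ke} Kesten, H. (1970). The limit points of a normalized random walk. \emph{Ann. Math. Statist.} \textbf{41} 1173--1205.
\bibitem{KS} Kochen, S. and Stone, C. (1964). A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} \textbf{8} 248--251.
\bibitem{KLPP} Kurtz, T., Lyons, R., Pemantle, R. and Peres, Y. (1997). A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes} 181--185. Springer.
\bibitem{LP} Laruelle, S. and Pag\`es, G. (2013). Randomized urn models revisited using stochastic approximation. \emph{Ann. Appl. Probab.} \textbf{23} 1409--1436.
\bibitem{LFZ} Li, B., Foucart, C. and Zhou, X. (2024). Behaviors near explosion of nonlinear CSBPs with regularly varying mechanisms. arXiv:2404.06145.
\bibitem{LW} L\'opez Hern\'andez, A. and Wade, A. R. (2021). Angular asymptotics for random walks. In \emph{A Lifetime of Excursions Through Random Walks and L\'evy Processes}. Progress in Probability \textbf{78}. Birkh\"auser.
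\bibitem{Pe} Pemantle, R. (2007). A survey of random processes with reinforcement. \emph{Probab. Surv.} \textbf{4} 1--79.
\bibitem{Ro} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\bibitem{Zh} Zhang, L.-X. (2022). Convergence of randomized urn models with irreducible and reducible replacement policy. arXiv:2204.04810.
\end{thebibliography}

\end{document}
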